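\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title[Minimal obstructions to slenderness]{Minimal obstructions to slenderness and to automatic continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\HEG}{\operatorname{HEG}}
\newcommand{\HAG}{\operatorname{HAG}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\begin{document}

\begin{abstract}
We construct simple torsion-free groups which are neither cm-slender nor n-slender, although all of their proper subgroups are both. A homomorphism to such a group from a completely metrizable group either has open kernel or is surjective on every nonempty open set, and the second case occurs. There are $2^{2^{\aleph_0}}$ such groups, so a classification of either class by forbidden subgroups requires exactly $2^{2^{\aleph_0}}$ groups. Every cm-slender or n-slender group of cardinality at most continuum embeds in a group which is minimal in the corresponding sense. We also characterize the n-slender groups of every cardinality by means of equations.
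\end{abstract}

\maketitle

\begin{section}{Introduction}

An abelian group is \emph{slender} if each homomorphism into it from $\prod_\omega\mathbb{Z}$ depends on only finitely many coordinates. Nunke \cite{Nu} proved that an abelian group fails to be slender exactly when it contains a copy of $\mathbb{Z}/p$, $\mathbb{Q}$, the $p$-adic integers $\mathbb{Z}_p$, or $\prod_\omega\mathbb{Z}$. The notion has three much studied extensions to arbitrary groups, going back to Higman \cite{Hi} and Dudley \cite{D}. Let $\HEG$ be the fundamental group of the Hawaiian earring and $\HEG^n$ the subgroup carried by all but the $n$ largest circles. Following Eda \cite{E}, a group $G$ is \emph{n-slender} if every homomorphism $\HEG\to G$ kills some $\HEG^n$. Following Conner and Corson \cite{CoCo}, $G$ is \emph{cm-slender} (respectively \emph{lcH-slender}) if every abstract homomorphism to $G$ from a completely metrizable (respectively locally compact Hausdorff) group has open kernel.

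The basic problem is to find the analogue of Nunke's theorem. For lcH-slenderness it was solved by Corson and Varghese \cite{CV}: the forbidden subgroups are $\mathbb{Z}/p$, $\mathbb{Q}$ and $\mathbb{Z}_p$. For the other two notions many sufficient conditions are known (see \cite{CoCo}, \cite{CK} and the recent \cite{CCK}). There are also classifications among abelian groups (\cite{E}, \cite{Co2}), and a subgroup of $\HEG$ is n-slender unless it contains a copy of $\HEG$ \cite[Theorem 4.8]{Co1}. Corson asked whether countably many forbidden subgroups characterize n-slenderness \cite[Question 4.10]{Co1}, and the general problem for both n-slender and cm-slender groups is raised at the end of \cite{CV}.

Call a set of groups a \emph{list of obstructions} to one of these properties if the property fails for exactly those groups which contain a copy of a member of the set. Call a group a \emph{minimal obstruction} if it lacks the property while all of its proper subgroups have it. Every list must contain a copy of every minimal obstruction. The groups $\mathbb{Z}/p$ and $\mathbb{Q}$ are minimal obstructions to all three properties, and for lcH-slenderness there are no others. We know of no earlier nonabelian example for the remaining two properties.

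Our main result produces such examples around any prescribed subgroup. We write $\cc=2^{\aleph_0}$, and $\HAG$ for the fundamental group of the harmonic archipelago. No hypothesis beyond ZFC is used.

\begin{bigtheorem}\label{main}
Let $P$ be a nontrivial torsion-free group with $|P|\leq\cc$. Then $P$ is a proper malnormal subgroup of a simple torsion-free group $G$ with the following properties.
\begin{enumerate}
\item Each element of $G$ which is not conjugate into $P$ has cyclic centralizer.
\item A homomorphism from a completely metrizable group to $G$ either maps some neighborhood of the identity into a conjugate of $P$, or maps every nonempty open set onto $G$.
\item A homomorphism from $\HEG$ to $G$ either maps some $\HEG^n$ into a conjugate of $P$, or maps every $\HEG^n$ onto $G$.
\item $G$ is the quotient of a Polish group by a dense normal subgroup, and $G$ is also a quotient of $\HAG$.
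\end{enumerate}
\end{bigtheorem}

This settles the problem of forbidden subgroups for both notions.

\begin{bigtheorem}\label{lists}
Let $\mathcal{S}$ be either the property of being cm-slender or that of being n-slender.
\begin{enumerate}
\item A group is a proper subgroup of a minimal obstruction to $\mathcal{S}$ if and only if it satisfies $\mathcal{S}$ and has cardinality at most $\cc$.
\item There are $2^{\cc}$ pairwise nonisomorphic simple torsion-free groups, with all abelian subgroups locally cyclic, which are minimal obstructions to both properties at once.
\item The least cardinality of a list of obstructions to $\mathcal{S}$ is $2^{\cc}$.
\end{enumerate}
\end{bigtheorem}

In particular Corson's question has a negative answer. Since $2^{\cc}$ is the number of all groups of cardinality at most $\cc$, no list is shorter than the tautological one. The groups in (2) are lcH-slender by \cite{CV}, and none of their subgroups carries a nondiscrete Polish group topology, so they satisfy the conditions which characterize cm-slenderness among abelian groups \cite[Theorem C]{Co2}. We do not consider the version of the problem for countable groups \cite[Question 4.11]{Co1}.

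Equations do give a general characterization. A \emph{triangular system} over $G$ has a finite set $X_n$ of unknowns for each level $n\in\omega$, and for each $x\in X_n$ one equation $x=W_x$. Here $W_x$ is a word in the unknowns $X_{n+1}$ and in elements of $G$, called coefficients of level $n$.

\begin{bigtheorem}\label{equations}
A group $G$ fails to be n-slender if and only if it has nontrivial subgroups $H_0\geq H_1\geq\cdots$ such that every triangular system whose coefficients of level $n$ lie in $H_n$, for all $n$, has a solution taking $X_n$ into $H_n$, for all $n$.
\end{bigtheorem}

The idea behind Theorem \ref{main} is as follows. The image of a discontinuous homomorphism must contain solutions to many systems $y_n=g_ny_{n+1}^{p_n}$. We build $G$ by transfinite induction so that suitable systems of this form have unique solutions, and so that these solutions generate prescribed elements. The difficulty is that $G$ must also receive a discontinuous homomorphism. This forces us to adjoin solutions to a great many other systems, and we must do so without destroying uniqueness.

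Such systems were introduced by Higman \cite{Hi} and are the standard tool for proving slenderness. Herfort and Hojka \cite{HH} studied groups in which all triangular systems with one unknown and one coefficient per level are solvable. Forcing subgroups to contain given elements by amalgamating over malnormal subgroups is the method of Shelah's J\'onsson group \cite{Sh}. The proof of Theorem \ref{equations} follows the outline of Tlas' extension theorem for compact targets \cite{T}.

Section \ref{Prelim} collects facts about free products and trees. In Section \ref{mainsection} we prove Theorems \ref{main} and \ref{lists} assuming two propositions, which are proved in Sections \ref{irredsection} and \ref{twistsection}. Section \ref{last} contains the proof of Theorem \ref{equations} and two questions.
\end{section}

\begin{section}{Preparatory Results}\label{Prelim}

Let $F_n$ be the free group on $a_0,\dots,a_{n-1}$, let $F=\bigcup_nF_n$, and let $\hF=\varprojlim F_n$, where the bonding maps delete the last letter. This is a Polish group which contains $F$ and in which $a_n\to1$. Write $\rho_n:\hF\to F_n$ for the projections. We identify $\HEG$ with the subgroup of those $w\in\hF$ such that, for each $i$, the number of occurrences of $a_i^{\pm1}$ in the reduced word $\rho_m(w)$ is bounded in $m$ (see \cite{MM}, \cite{Sm}). Then $\HEG^n$ consists of the elements of $\HEG$ in which $a_0,\dots,a_{n-1}$ never occur. We have $\HEG=F_n*\HEG^n$, and shifting the letters identifies $\HEG^n$ with $\HEG$. The group $\HAG$ is $\HEG/\ncl{F}$, and every $\HEG^n$ maps onto it. The group $\mathbb{Z}$ is n-slender \cite{Hi} and cm-slender \cite{D}.

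\begin{lemma}\label{solve}
A triangular system over $\HEG$ whose coefficients of level $n$ lie in $\HEG^n$ has a solution taking each $X_n$ into $\HEG^n$.
\end{lemma}

\begin{proof}
Give the unknowns of level at least $r$ the value $1$, and compute the others from the equations. The images of these values under $\rho_m$ do not depend on $r\geq m$. So as $r\to\infty$ they converge to a solution in $\hF$. The letter $a_i$ can only come from coefficients of level at most $i$, and these are used a bounded number of times. Hence the limits lie in the required subgroups.
\end{proof}

\begin{lemma}\label{inject}
If $K\leq\hF$ is finitely generated then $\rho_n$ is injective on $K$ for all large $n$. In particular $K$ is free.
\end{lemma}

\begin{proof}
The ranks of the free groups $\rho_n(K)$ are bounded and nondecreasing. By the Hopf property the maps $\rho_{n+1}(K)\to\rho_n(K)$ are eventually isomorphisms.
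\end{proof}

\begin{definition}
A \emph{$G$-group} is a group containing $G$, and a \emph{$G$-homomorphism} is a homomorphism of $G$-groups which is the identity on $G$. A $G$-group $A$ is \emph{free over $G$} if $A=G*F(X)$ with $X$ finite, and its \emph{rank} is then $|X|$. A $G$-group is \emph{locally free over $G$} if each of its finite subsets lies in a subgroup which is free over $G$.

The \emph{standard tree} of $G*F(X)$ has the cosets $aG$ as vertices, and a directed \emph{$x$-edge} from $aG$ to $axG$ for each pair $(a,x)$ with $x\in X$. Its base vertex is $v=G$. Edge stabilizers are trivial.
\end{definition}

\begin{lemma}\label{limits}
Let $G$ be torsion-free and let $L$ be a direct limit, along $G$-homomorphisms, of groups which are locally free over $G$. Then $L$ is locally free over $G$. Moreover, if $A$ is free over $G$ of rank $k$ and $f:A\to L$ is a noninjective $G$-homomorphism, then $f(A)$ lies in a subgroup which is free over $G$ of rank less than $k$.
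\end{lemma}

\begin{proof}
We first show that a noninjective $G$-homomorphism $f:A\to B$, with $B$ free over $G$, factors through a group which is free over $G$ of rank less than $k$. By Kurosh's theorem $I=f(A)$ is the free product of $G$, a free group $D$, and nontrivial groups $H_j\leq b_jGb_j^{-1}$. As $I/\ncl{G}$ has $k$ generators, Grushko's theorem shows that there are finitely many $H_j$, say $r$, and that $\rk D+\sum\rk H_j\leq k$. The inclusion $I\to B$ factors through $G*D*F(t_1,\dots,t_r)$: send $b_jgb_j^{-1}\in H_j$ to $t_jgt_j^{-1}$, and then $t_j$ to $b_j$. So we are done unless $\rk D+r=k$.

In that case each $H_j$ is infinite cyclic and $I$ is free over $G$ of rank $k$. The kernel $N$ of $f$ acts freely on the standard tree of $A$. The quotient is a connected graph with vertex set $I/G$, on whose edges $I$ acts freely with $k$ orbits. Its boundary map sends $(\mathbb{Z}I)^k$ onto the kernel of the augmentation $\mathbb{Z}[I/G]\to\mathbb{Z}$. The standard tree of $I$ shows that this kernel is also free of rank $k$. By Kaplansky's theorem (see \cite{Mo}), a surjective endomorphism of a finitely generated free module over an integral group ring is injective. So the quotient graph is a tree and $N=1$, a contradiction.

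Now a noninjective $f:A\to L$ lifts to a noninjective $G$-homomorphism into some term of the direct system. Thus $f$ factors through a group of smaller rank. Repeating until the map is injective proves the second claim. The first follows, since each finite subset of $L$ lies in the image of some $A$.
\end{proof}

\begin{lemma}\label{criterion}
Let $E\leq\Lambda\leq\hF$. Suppose that for every finitely generated $K\leq\Lambda$, each finitely generated subgroup of $K\cap E$ lies in a free factor of $K$ which is contained in $E$. Then $\langle E,S\rangle$ is free over $E$ for every finite $S\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Choose $X$ of least size with $\langle E,X\rangle=\langle E,S\rangle$. If $E*F(X)\to\Lambda$ is not injective, then neither is $K_0*F(X)\to K=\langle K_0,X\rangle$ for some finitely generated $K_0\leq E$. Write $K=K_1*D$ with $K_0\leq K_1\leq E$. The surjection $K_1*F(X)\to K$ is not injective, so $\rk D<|X|$ by the Hopf property. But $\langle E,D\rangle=\langle E,X\rangle$, contradicting the choice of $X$.
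\end{proof}

We use the following theorem of Bergman \cite[Corollary 12]{B}: if $f:A\to B$ is an epimorphism of free groups and $B$ is finitely generated, then the equalizer of two sections of $f$ is a free factor of $B$.

\begin{lemma}\label{chain}
The group $\hF$ is the union of a continuous chain of subgroups $(E_\alpha)_{\alpha<\cc}$ such that $E_0=F$, $|E_\alpha|\leq|\alpha|+\aleph_0$, and $\langle E_\alpha,S\rangle$ is free over $E_\alpha$ for every finite $S\subseteq\hF$.
\end{lemma}

\begin{proof}
For finitely generated $K_0\leq K\leq\hF$, say that $K$ is \emph{algebraic} over $K_0$ if no proper free factor of $K$ contains $K_0$. Suppose that $K$ and $K'$ are algebraic over $K_0$, that $\rho_n$ is injective on both, and that $\rho_n(K)=\rho_n(K')$. The inverses of $\rho_n|K$ and $\rho_n|K'$ are sections of $\rho_n:\langle K,K'\rangle\to\rho_n(K)$, and they agree on $\rho_n(K_0)$. By Bergman's theorem they are equal, so $K=K'$. With Lemma \ref{inject}, this shows that only countably many groups are algebraic over $K_0$.

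Call $E\leq\hF$ \emph{full} if it contains every group which is algebraic over a finitely generated subgroup of $E$. Unions of chains of full subgroups are full, and each infinite set lies in a full subgroup of the same cardinality. The group $F$ is full. Indeed, let $K$ be algebraic over $K_0\leq F_n$. For large $m$ the map $\rho_m$ is injective on $K$, and $\rho_m(K)\cap F_n$ is a free factor of $\rho_m(K)$ containing $K_0$. So $\rho_m(K)\leq F_n$ for all large $m$, which gives $K\leq F_n$.

Thus there is a chain of full subgroups with the required union and cardinalities. Lemma \ref{criterion} applies to a full subgroup, because a free factor of $K$ of least rank containing $K_0$ is algebraic over $K_0$.
\end{proof}

All trees below are simplicial, and groups act on them without inverting edges. We write $\|z\|$ for translation length. Besides Bass--Serre theory we use two standard facts (see \cite[I.6]{Se} and \cite[Section 1]{CM}). First, three elliptic elements with product $1$ fix a common vertex. Second, let $\Delta_a$ denote the axis or the fixed subtree of $a$. If $\Delta_a$ and $\Delta_b$ are disjoint, then the segment joining them lies on the axes of both $ab$ and $ba$.

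Call an action \emph{thin} if the group is torsion-free and no nontrivial element fixes two different edges. If $G$ is torsion-free, the action of $G*F(X)$ on its standard tree is thin.

\begin{lemma}\label{thin}
Consider a thin action, and let $z$ be hyperbolic with axis $\ell$.
\begin{enumerate}
\item $\Fix(x^n)=\Fix(x)$ for all $x$ and all $n\neq0$.
\item The stabilizer of $\ell$ is an infinite cyclic group of translations, and is the centralizer of $z$.
\item If $b\ell\neq\ell$ then $\ell\cap b\ell$ has length at most $2\|z\|$. If $w$ is hyperbolic with a different axis, then that axis meets $\ell$ in length at most $\|z\|+\|w\|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $x\neq1$ then $\Fix(x^n)$ is empty, a vertex or an edge, and $x$ preserves it. For (2), only the identity fixes $\ell$ pointwise, so an element reversing $\ell$ would have order two. For (3), an overlap of length $\|z\|+2$ would make $z$ agree with one of $bz^{\pm1}b^{-1}$ on two edges. An overlap of length $\|z\|+\|w\|+2$ would make a commutator of $z$ and $w^{\pm1}$ fix two edges. In both cases the axes would coincide.
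\end{proof}

The next lemma is a crude form of the theorem of Lyndon and Sch\"utzenberger \cite{LS}.

\begin{lemma}\label{triples}
Consider a thin action. Suppose that $abc=1$ and that each of $a,b,c$ is either a nontrivial elliptic element or an $n$-th power of a hyperbolic element for some $n\geq11$. Then $a,b,c$ fix a common vertex or lie in a cyclic subgroup.
\end{lemma}

\begin{proof}
We may assume that they are not all elliptic and, permuting cyclically, that $c$ has the largest translation length. Let $\ell$ be its axis and let $\lambda=\|c\|/11\geq1$. Each hyperbolic element among the three is a power of an element of translation length at most $\lambda$. If $a\ell=\ell$ we are done by Lemma \ref{thin}(2).

Otherwise $b\ell\neq\ell$ as well, and each of $\Delta_a,\Delta_b$ meets $\ell$ in length at most $3\lambda$. Choose $o\in\Delta_a$ and $o'\in\Delta_b$ as close as possible. If $o\neq o'$ then $[o,o']\subseteq\ell\cap a^{-1}\ell$, so in any case $d(o,o')\leq2\lambda$. The path through $o,ao,ao',abo',abo$ joins $o$ to $c^{-1}o$, so it covers a segment of $\ell$ of length $\|c\|$. Its first piece lies in $\Delta_a$, its third lies in $a\Delta_b=c^{-1}\Delta_b$, and the other two have length at most $2\lambda$. Hence $11\lambda\leq10\lambda$, which is absurd.
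\end{proof}

\begin{lemma}\label{descent}
Let a group act on a tree, and let $\Delta$ be a vertex or an edge. Suppose that $y_n=g_ny_{n+1}^{p_n}$ for all $n\in\omega$, where $p_n\geq2$, $\Fix(g_n)=\Delta$ and $\Fix(y_{n+1}^{p_n})=\Fix(y_{n+1})$. Then some vertex of $\Delta$ is fixed by every $y_n$.
\end{lemma}

\begin{proof}
For a vertex $o\in\Delta$ we have $d(o,y_no)=d(o,y_{n+1}^{p_n}o)\geq d(o,y_{n+1}o)$, and the inequality is strict if $y_{n+1}$ is hyperbolic. So $y_n$ is elliptic for all large $n$. For such $n$ the elements $g_n,y_{n+1}^{p_n},y_n$ fix a common vertex, which lies in $\Delta$. Hence one vertex of $\Delta$ is fixed by infinitely many $y_n$. If $y_{n+1}$ fixes that vertex then so does $y_n$.
\end{proof}
\end{section}

\begin{section}{Theorems \ref{main} and \ref{lists}}\label{mainsection}

A \emph{power system} over $G$ is a system
\[
y_n=g_ny_{n+1}^{p_n}\qquad(n\in\omega)
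\]
in which $g_n\in G\setminus\{1\}$ and $11<p_0<p_1<\cdots$ are primes. The following definition records what our induction has to preserve.

\begin{definition}
Let $G\leq G'$ be torsion-free. An element of $G'$ is \emph{peripheral} if it is conjugate to an element of $G$. It is \emph{deep} if it is nontrivial and is either peripheral or an $n$-th power for some $n\geq11$. The extension $G\leq G'$ is \emph{tight} if:
\begin{enumerate}
\item[(T1)] $G$ is malnormal in $G'$;
\item[(T2)] nonperipheral elements have cyclic centralizers;
\item[(T3)] any three deep elements with product $1$ lie together in a conjugate of $G$ or in a cyclic subgroup;
\item[(T4)] if a power system over $G$ has a solution in $G$, then all of its solutions in $G'$ lie in $G$.
\end{enumerate}
\end{definition}

\begin{obs}\label{malnormal}
Let $G\leq H\leq G'$, with $G'$ torsion-free and $H$ malnormal in $G'$. Then $H$ contains the centralizers, and hence the roots, of its nontrivial elements. So an element of $H$ is peripheral or deep over $G$ in $G'$ exactly when it is so in $H$. Also, a solution in $G'$ of a power system over $H$ lies in $H$ as soon as one of its terms does.
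\end{obs}

\begin{lemma}\label{tightbasic}
\begin{enumerate}
\item If $G$ is torsion-free then $G\leq G*\langle s\rangle$ is tight.
\item If $G\leq H$ and $H\leq G'$ are tight then so is $G\leq G'$.
\item If every successor step of a continuous chain $(G_\alpha)$ is tight, then $G_\beta\leq G_\alpha$ is tight whenever $\beta\leq\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemmas \ref{thin}, \ref{triples} and \ref{descent} to the standard tree. In (2), malnormality is transitive. Tightness of $H\leq G'$ reduces each of (T2)--(T4), after a conjugation, to elements of $H$, where Observation \ref{malnormal} lets us apply tightness of $G\leq H$. For (3) use induction on $\alpha$. At a limit $\alpha$, every earlier $G_\gamma$ is malnormal in $G_\alpha$. So by Observation \ref{malnormal} any centralizer of a nontrivial element, any triple, and any solution under consideration lies in some earlier $G_\gamma$.
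\end{proof}

We write $C(h)$ for the centralizer of $h$.

\begin{lemma}\label{select}
Let $P\leq G$ be tight.
\begin{enumerate}
\item If $h$ is nonperipheral then $C(h)$ is infinite cyclic and malnormal. Its nontrivial elements are nonperipheral and have centralizer $C(h)$.
\item Suppose that $1\in S=S^{-1}\subseteq G$, and that $S$ lies in no cyclic subgroup and in no conjugate of $P$. Then for each $g\neq1$ the set $S^4$ contains a nonperipheral element which does not commute with $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $1\neq c\in C(h)$. If $c$ lay in a conjugate of $P$ then so would $h$, by (T1). So $C(c)$ is a cyclic group containing $C(h)$, and therefore equals $C(h)$. If $x\neq1$ and $xC(h)x^{-1}$ meets $C(h)$ nontrivially, it follows that $x$ normalizes $C(h)$. Then $x^2\in C(h)$ and $x\in C(x^2)=C(h)$.

(2) Suppose that every element of $S^2$ is peripheral. Fix $a\in S\setminus\{1\}$, lying in a conjugate $P'$ of $P$. For $b\in S\setminus\{1,a^{-1}\}$, conditions (T3) and (T1) applied to $a,b,(ab)^{-1}$ give $b\in P'$. Then $S\subseteq P'$, which was excluded. So there is a nonperipheral $h\in S^2$, and there is $x\in S\setminus C(h)$. As $C(h)\cap C(xhx^{-1})=1$, one of $h$ and $xhx^{-1}$ is as required.
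\end{proof}

Let $P\leq G$ be tight. A \emph{scheme} in $G$ is a sequence $(h_n,p_n)_{n\in\omega}$ such that
\begin{itemize}
\item each $h_n\in G$ is nonperipheral and does not commute with $h_{n+1}$;
\item $11<p_0<p_1<\cdots$ are primes, and $h_n$ is not a $p_n$-th power in $G$.
\end{itemize}
By Lemma \ref{select}(1), a nonperipheral element is a $p$-th power for only finitely many primes $p$. So schemes can be chosen one term at a time using Lemma \ref{select}(2). A scheme gives a power system
\[
\E_\eta:\qquad y_n=h_n^{11\eta_n}y_{n+1}^{p_n}\qquad(n\in\omega)
\]
for each $\eta\in\{1,2\}^\omega$. We also need the word
\[
\Theta(h;u_1,u_2,u_3,u_4)=(u_1hu_1^{-1}u_2hu_2^{-1})(u_3hu_3^{-1}u_4hu_4^{-1})^{-1}.
\]
A \emph{presentation over $G$} of a $G$-group is a $G$-isomorphism with $(G*F(X))/\ncl{R}$, where $X$ may be infinite. Its \emph{size} is $|X|+|R|$.

\begin{proposition}\label{absorb}
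Let $G$ be nontrivial and torsion-free, and let $\kappa$ be infinite. If $L$ is locally free over $G$ and is generated by $G$ and at most $\kappa$ other elements, then $L$ has a $G$-homomorphism onto a tight extension of $G$ which has a presentation over $G$ of size at most $\kappa$.
\end{proposition}

\begin{proposition}\label{twist}
Let $P\leq G$ be tight, where $G$ has a presentation over $P$ of size less than $\cc$. Let $(h_n,p_n)$ be a scheme in $G$ and let $t\in G$. Then there are a tight extension $G\leq M$, with a countable presentation over $G$, and sequences $\eta^1,\dots,\eta^4$ such that each $\E_{\eta^i}$ has exactly one solution $(x^i_n)_n$ in $M$, and
\[
t=\Theta(h_0;x^1_0,x^2_0,x^3_0,x^4_0).
\]
\end{proposition}

We postpone the proofs of these propositions and deduce the theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Take $(E_\alpha)$ from Lemma \ref{chain}. We build a continuous chain of groups $(G_\alpha)_{\alpha<\cc}$ with tight successor steps, together with compatible homomorphisms $\psi_\alpha:E_\alpha\to G_\alpha$. Each $G_\alpha$ will have a presentation over $P$ of size at most $|\alpha|+\aleph_0$. We take the underlying set of $G_\alpha$ inside $(\alpha+1)\times\cc$. A \emph{task} consists of a sequence in $\cc\times\cc$, a sequence of primes and an element of $\cc\times\cc$. There are $\cc$ tasks. List them in order type $\cc$ so that each occurs cofinally often.

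Let $G_0=P*\langle s\rangle$, and let $\psi_0(a_n)=s$ for all $n$. Take unions at limits. Given $\psi_\alpha$, let $L$ be the pushout of $G_\alpha\leftarrow E_\alpha\to E_{\alpha+1}$. The group $E_{\alpha+1}$ is a directed union of groups free over $E_\alpha$, so $L$ is a direct limit of groups free over $G_\alpha$. By Lemma \ref{limits} and Proposition \ref{absorb}, $L$ maps onto a tight extension $G_\alpha'$ of $G_\alpha$ with a presentation over $G_\alpha$ of size at most $|\alpha|+\aleph_0$. Let $\psi_{\alpha+1}$ be the composite $E_{\alpha+1}\to L\to G'_\alpha$. If the $\alpha$-th task consists of a scheme in $G_\alpha'$ and an element of $G'_\alpha$, let $G_{\alpha+1}$ be the extension of $G'_\alpha$ given by Proposition \ref{twist}. Otherwise let $G_{\alpha+1}=G_\alpha'$.

Let $G=\bigcup G_\alpha$ and $\psi=\bigcup\psi_\alpha:\hF\to G$. By Lemma \ref{tightbasic}, $G$ is tight over $P$ and over each $G_\alpha$. This gives (1) and the malnormality of $P$, and it shows that $s$ is not conjugate into $P$. Since $\cc$ has uncountable cofinality, each scheme in $G$ and each $t\in G$ were treated together at some stage. By (T4), uniqueness of solutions persists from that stage on. Therefore:
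\begin{enumerate}
\item[$(*)$] For each scheme in $G$ and each $t\in G$ there are $\eta^1,\dots,\eta^4$ such that $\E_{\eta^i}$ has exactly one solution $x^i$ in $G$, and $t=\Theta(h_0;x_0^1,\dots,x_0^4)$.
\end{enumerate}

Let $N\neq1$ be normal in $G$. Then $N$ lies in no proper malnormal subgroup, so by Lemma \ref{select} there is a scheme with all $h_n\in N$. By $(*)$, each $t\in G$ is a product of conjugates of $h_0^{\pm1}$. So $G$ is simple.

For (2), let $\phi:\mathcal{G}\to G$ be a homomorphism and $d$ a complete compatible metric on $\mathcal{G}$. Suppose that no neighborhood of $1$ maps into a conjugate of $P$. Then none maps into a cyclic group, because $\mathbb{Z}$ is cm-slender and open subgroups of $\mathcal{G}$ are completely metrizable. By Lemma \ref{select}(2), every neighborhood of $1$ contains an element whose image is nonperipheral and fails to commute with a given $g\neq1$.

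Let $U$ be a neighborhood of $1$. Choose $\delta>0$ so that $\Theta$ takes values in $U$ when its five arguments are within $3\delta$ of $1$. We choose $b_0,p_0,b_1,p_1,\dots$ in this order so that $(\phi(b_n),p_n)$ is a scheme. For $\eta\in\{1,2\}^\omega$ and $m<n$ put
\[
y^\eta_{n,n}=b_n^{11\eta_n},\qquad y^\eta_{m,n}=b_m^{11\eta_m}(y^\eta_{m+1,n})^{p_m}.
\]
Take $b_0$ so that $b_0,b_0^{11},b_0^{22}$ are within $\delta$ of $1$. Take $b_{n+1}$ so close to $1$ that $d(y^\eta_{m,n+1},y^\eta_{m,n})<2^{-n}\delta$ for all $m\leq n$ and all $\eta$; these are finitely many open conditions, all satisfied by the identity. The limits $y_m^\eta=\lim_ny^\eta_{m,n}$ exist, $d(y_0^\eta,1)<3\delta$, and $(\phi(y^\eta_m))_m$ solves $\E_\eta$. By $(*)$, each $t\in G$ is the image of some $\Theta(b_0;y_0^{\eta^1},\dots,y_0^{\eta^4})\in U$. So $\phi(U)=G$, and (2) follows by translating.

For (3), suppose that no $\phi(\HEG^n)$ lies in a conjugate of $P$. None of these groups is cyclic, as $\mathbb{Z}$ is n-slender. Given $k$, choose a scheme with $h_n\in\phi(\HEG^{k+n})$. By Lemma \ref{solve}, applied in $\HEG^k$, every $\E_\eta$ has a solution in $\phi(\HEG^k)$. So $\phi(\HEG^k)=G$ by $(*)$.

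For (4), recall that $a_n\to1$ in $\hF$ and that $\psi(a_n)=s$ is nonperipheral. By (2), $\psi$ is onto and has dense kernel. As in \cite{Co1}, let $\tau$ be the endomorphism of $\HEG$ given by the substitution $a_n\mapsto a_na_{n+1}^{-1}$. Then $\psi\tau$ kills $F$, so it factors through $\HAG$. It sends $a_na_{n+1}a_{n+2}\cdots\in\HEG^n$ to $s$, so it is onto by (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lists}]
A group which fails $\mathcal{S}$ has a subgroup of cardinality at most $\cc$ which fails $\mathcal{S}$. For n-slenderness, take the image of $\HEG$. For cm-slenderness, take a sequence tending to $1$ outside the kernel, and then the image of the Polish subgroup which it topologically generates. This gives the forward direction of (1), and a list of obstructions of size at most $2^{\cc}$.

Conversely, let $P$ satisfy $\mathcal{S}$ with $|P|\leq\cc$. Then $P$ is torsion-free (see \cite{CV}), and we may assume that it is nontrivial. Let $G$ be given by Theorem \ref{main}. By part (4) of that theorem, $G$ is neither cm-slender nor n-slender. By parts (2) and (3), a homomorphism into a proper subgroup of $G$ maps an open subgroup, or some $\HEG^n$, into a conjugate of $P$. So all proper subgroups of $G$ satisfy $\mathcal{S}$. This proves (1).

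For a nonempty proper subset $\pi$ of the primes let $R_\pi=\mathbb{Z}[1/p:p\in\pi]$. These $\cc$ groups are noncyclic and pairwise nonisomorphic. They are slender by \cite{Nu}, hence both n-slender and cm-slender, and these two classes are closed under free products \cite[Theorems C and 3.3]{CoCo}. For a nonempty family $\mathcal{T}$ of such sets $\pi$, apply Theorem \ref{main} to $P=\ast_{\pi\in\mathcal{T}}R_\pi$. The resulting group is a minimal obstruction to both properties. The noncyclic centralizers of its nontrivial elements are exactly the conjugates of the $R_\pi$ with $\pi\in\mathcal{T}$. So its abelian subgroups are locally cyclic, and its isomorphism type determines $\mathcal{T}$. This proves (2), and (3) follows.
\end{proof}
\end{section}

\begin{section}{Irreducible extensions}\label{irredsection}

In this section $G$ is nontrivial and torsion-free. We prove Proposition \ref{absorb} after a sequence of lemmas. The first is a version, for free products and large exponents, of a theorem of Baumslag and Steinberg \cite{BS}; for free groups much sharper bounds are in \cite{LW}. The use of an unbordered word comes from the study of disjoint factorizations in combinatorics on words \cite[Chapter 8]{Lo}.

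\begin{lemma}\label{roots}
Let $B$ be free over $G$ with standard tree $T$, and let $A\leq B$ be free over $G$ of rank $k$. Let $z\in B$ be hyperbolic with axis $\ell$, and not a proper power in $B$. Suppose that $A\cap\langle z\rangle$ is generated by $u=z^p$, where $p>12k$. Then $A/\ncl{u}$ is free over $G$. If moreover $d(v,\ell)\leq2\|z\|$, then $A=G*\langle u\rangle*D$ for a free group $D$.
\end{lemma}

\begin{proof}
Let $T_A$ be the convex hull of $Av$. It contains $\ell$, and $\Gamma=A\backslash T_A$ is a finite graph of groups with trivial edge groups. Call a vertex of $T_A$ \emph{essential} if its stabilizer in $A$ is nontrivial or its degree in $T_A$ is at least three. The other vertices have degree two. The essential vertices cut $T_A$ into segments, which we call \emph{arcs}, and $\ell$ is a union of arcs.

There are at most $3k$ orbits of arcs. To see this, let $b$ be the first Betti number of $\Gamma$. Let $r$ count its vertices with nontrivial group other than the base vertex, and let $r'$ count its essential vertices with trivial group. Killing $G$ and using Grushko's theorem gives $r+b\leq k$. The number of orbits of arcs is $r+r'+b$, and counting degrees gives $2(r+r'+b)\geq r+3r'$. So $r+r'+b\leq2r+3b\leq3k$.

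Put $\nu=\|z\|$. Number the edges $e_i$ of $\ell$ consecutively so that $ze_i=e_{i+\nu}$, and orient them in the direction of $z$. Let $c_i$ be the $B$-orbit of the pair of oriented edges $(e_i,e_{i+1})$. If the sequence $(c_i)$ has period $m$ then, as edge stabilizers are trivial, the element taking $e_0$ to $e_m$ translates $\ell$ by $m$. Since $z$ generates the stabilizer of $\ell$, the least period is $\nu$. After renumbering, the word $c_0\cdots c_{\nu-1}$ is lexicographically least among its cyclic permutations, for some order on the letters. It is then \emph{unbordered}: no nonempty proper prefix is also a suffix \cite[Chapter 5]{Lo}.

The oriented edges $e_{j\nu}$, for $0\leq j<p$, lie in different $A$-orbits. There are at most $6k$ orbits of oriented arcs, and $p>12k$. So some oriented arc $\sigma\subseteq\ell$ contains $A$-translates of three of these edges, all oriented as $\sigma$ is. Suppose that $a'e_{j'\nu}$ lies $m>0$ steps ahead of $ae_{j\nu}$ in $\sigma$. Then $\sigma\subseteq a\ell\cap a'\ell$. Reading the segment between the two edges along each of these lines gives
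\[
c_0\cdots c_{m-1}=c_{-m}\cdots c_{-1},
\]
so $m\geq\nu$. Hence $\sigma$ has length greater than $2\nu$. By Lemma \ref{thin}, if $a\in A$ and $a\sigma\subseteq\ell$ then $a\in\langle u\rangle$.

Let $o$ be the vertex of $\ell$ nearest to $v$. It is essential, and $[o,uo]$ contains exactly one $A$-translate of $\sigma$. Delete from $\Gamma$ the image of one edge of $\sigma$. The closed path given by $[o,uo]$ crosses this edge exactly once, so what remains is connected. Its fundamental group has the form $A'=G*D$, and $A=A'*\langle x\rangle$, where $x$ corresponds to the deleted edge. The group $D$ is a free factor of $A/\ncl{G}$, so it is free of finite rank. Also $u$ is conjugate to an element of $A'x^{\pm1}A'$, which gives $A/\ncl{u}\cong A'$.

Finally, if $d(v,\ell)\leq2\nu$ then $[v,o]$ and $[uo,uv]$ are unions of arcs, and are too short to contain a translate of $\sigma$. So $u$ itself lies in $A'x^{\pm1}A'$, and $A=A'*\langle u\rangle$.
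\end{proof}

\begin{lemma}\label{notpower}
Let $B$ be free over $G$, let $y\in B$ be hyperbolic in the standard tree, let $g\in G\setminus\{1\}$, and let $p\geq11$. Then $z=gy^p$ is hyperbolic and is not a proper power in $B$. Its axis $\ell$ satisfies $d(v,\ell)\leq\|z\|$.
\end{lemma}

\begin{proof}
Let $\lambda=\|y\|$, let $\ell'$ be the axis of $gyg^{-1}$, and let $r=d(v,\ell')$. No nontrivial elliptic element preserves $\ell'$. Since $z=(gyg^{-1})^pg$, neither $z$ nor any root of $z$ preserves $\ell'$. We use repeatedly that $\ell'$ meets any other translate of itself in length at most $2\lambda$.

Suppose first that $r=0$. The segments $[v,zv]\subseteq\ell'$ and $[v,z^{-1}v]\subseteq g^{-1}\ell'$ have length $p\lambda$ and overlap in length at most $2\lambda$. So $z$ is hyperbolic, $d(v,\ell)\leq2\lambda$ and $\|z\|\geq7\lambda$. Moreover $\ell\cap\ell'$ contains a segment of length $\|z\|$. A proper root of $z$ would move this segment by at most half its length, and so would preserve $\ell'$. Thus there is no such root.

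Now suppose that $r>0$. Then $v\in\ell$ and $\|z\|=p\lambda+2r$. Identify $\ell$ with $\mathbb{R}$ so that $v=0$ and $zv>0$. The segment $J=[r,r+p\lambda]$ lies in $\ell'$, and $g$ sends $-t$ to $t$ for $0\leq t\leq r$. Suppose that $z=w^e$ with $e\geq2$, and put $\nu=\|w\|$.

The element $wg^{-1}$ sends $t$ to $\nu-t$ for $0\leq t\leq r$. If $2r>\nu$ it reverses a nondegenerate segment and so has order two. Hence $2r\leq\nu$. Considering $J\cap wJ$ gives $p\lambda-\nu\leq2\lambda$. Thus $\nu\geq9\lambda$ and $e\nu=p\lambda+2r\leq2\nu+2\lambda$, so $e=2$. It follows that $J$ has midpoint $\nu$ and that $2r=2\nu-p\lambda\geq7\lambda$. The elliptic element $wgw^{-1}$ sends $\nu-t$ to $\nu+t$ for $0\leq t\leq r$. It therefore carries a segment of $J$ of length $3\lambda$ into $J$, and so preserves $\ell'$. This is a contradiction.
\end{proof}

\begin{lemma}\label{basis}
Let $L$ be locally free over $G$, and let $(y_n)$ be a solution in $L$, not lying in $G$, of a power system $y_n=g_ny_{n+1}^{p_n}$ over $G$. Let $A\leq L$ be free over $G$ of rank $k$, and suppose that $A$ contains some $y_i$ with $p_i>12k$. Then there is a largest $j$ with $y_j\in A$, and $A=G*\langle y_j\rangle*D$ for a free group $D$.
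\end{lemma}

\begin{proof}
By Observation \ref{malnormal}, no $y_n$ lies in $G$. No $y_n$ is conjugate into $G$ either. Otherwise we could apply Lemma \ref{triples} to $g_n,y_{n+1}^{p_n},y_n^{-1}$ in a large enough subgroup free over $G$, and conclude that $y_n$ fixes the only vertex fixed by $g_n$.

The set of $n$ with $y_n\in A$ is an initial segment of $\omega$, and it is finite by Lemma \ref{descent}. Let $j\geq i$ be its largest element. Choose $B\leq L$ free over $G$ and containing $A$ and $y_{j+2}$. Lemma \ref{notpower} applies to $z=y_{j+1}=g_{j+1}y_{j+2}^{p_{j+1}}$. As $p_j$ is prime and $z\notin A$, the group $A\cap\langle z\rangle$ is generated by $z^{p_j}=g_j^{-1}y_j$. Now apply Lemma \ref{roots}.
\end{proof}

\begin{definition}
A group $L$ which is locally free over $G$ is \emph{irreducible} if there is no normal subgroup $N\neq1$ with $N\cap G=1$ such that $L/N$ is locally free over $G$.
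\end{definition}

\begin{lemma}\label{irredtight}
If $L$ is irreducible then $G\leq L$ is tight.
\end{lemma}

\begin{proof}
The group $L$ is torsion-free, and (T1) and (T3) can be checked in subgroups which are free over $G$, using Lemma \ref{triples}. Below, $A$ and $B$ denote such subgroups.

For (T2), let $h$ be nonperipheral and let $Z=C(h)$. For each $A$ containing $h$ the group $Z\cap A$ is infinite cyclic. Suppose that $Z$ is not cyclic. Then for each such $A$ the index $[Z\cap B:Z\cap A]$ is unbounded as $B\geq A$ varies. By Lemma \ref{roots}, applied to a generator of $Z\cap B$, the group $A/\ncl{Z\cap A}$ is free over $G$. The direct limit of these groups is $L/\ncl{Z}$. It is locally free over $G$ by Lemma \ref{limits}, contradicting irreducibility.

For (T4), suppose that a power system has a solution $(x_n)$ in $G$ and a solution $(y_n)$ in $L$ which does not lie in $G$. We claim that every finite $S\subseteq L$ lies in a group $A$ to which Lemma \ref{basis} applies. Let $S\cup\{y_0\}$ lie in a subgroup which is free over $G$ of rank $k$. If $A$ has rank at most $k$ and contains $S\cup\{y_i\}$, then the map $A*\langle x\rangle\to L$ sending $x$ to $y_{i+1}$ is not injective. By Lemma \ref{limits}, $S\cup\{y_{i+1}\}$ again lies in a subgroup free over $G$ of rank at most $k$. Continuing until $p_i>12k$ proves the claim.

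So $L$ is the directed union of groups $A=G*\langle y_j\rangle*D$, where $j=j(A)$ is the largest index with $y_j\in A$. Each $A/\ncl{y_jx_j^{-1}}\cong G*D$ is free over $G$, and in it $y_n=x_n$ for all $n\leq j$. These quotients therefore form a direct system with limit $L/\ncl{y_nx_n^{-1}:n\in\omega}$. Again Lemma \ref{limits} contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Proposition \ref{absorb}]
Consider the normal subgroups $N\leq L$ with $N\cap G=1$ and $L/N$ locally free over $G$. By Lemma \ref{limits} they are closed under unions of chains, so there is a maximal one. The quotient $L'$ is irreducible, hence tight over $G$. It is the directed union of at most $\kappa$ subgroups which are free over $G$. Take free generators of these subgroups as generators, and the words which express the inclusions as relations. This is a presentation of $L'$ over $G$ of size at most $\kappa$.
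\end{proof}
\end{section}

\begin{section}{Prescribing solutions}\label{twistsection}

Throughout this section $P\leq G$ and $(h_n,p_n)$ are as in Proposition \ref{twist}. By Lemma \ref{select}(1), each $C(h_n)$ is infinite cyclic and malnormal in $G$, and $C(h_n)\cap C(h_{n+1})=1$.

\begin{lemma}\label{few}
Fewer than $\cc$ of the systems $\E_\eta$ have a solution in $G$.
\end{lemma}

\begin{proof}
Let $(y_n)$ solve $\E_\eta$. We first show that each $y_n$ is trivial or nonperipheral over $P$. Suppose that $y_n\neq1$ is peripheral. Then $y_{n+1}\neq1$, so $h_n^{11\eta_n},y_{n+1}^{p_n},y_n^{-1}$ are deep. The first is nonperipheral, so (T3) gives $y_n\in C(h_n)$, contrary to Lemma \ref{select}(1).

Next we show that $y_0$ determines $\eta$. Let $(y_n')$ solve $\E_{\eta'}$, and suppose that $y_n=y_n'$. Write $h,p,y,y'$ for $h_n,p_n,y_{n+1},y'_{n+1}$. If $\eta_n\neq\eta_n'$ then $h^{\pm11}y^p(y')^{-p}=1$. It follows that $y^p$ and $(y')^p$ lie in $C(h)$: this is clear if one of them is trivial, and otherwise follows from (T3). Hence $y,y'\in C(h)$, and $h^{11}$ is a $p$-th power in this cyclic group. As $p>11$ is prime, $h$ is a $p$-th power, which is false. So $\eta_n=\eta_n'$ and $y^p=(y')^p$. Since $y$ is trivial or nonperipheral, $y=y'$. By induction, $y_0=y_0'$ implies $\eta=\eta'$.

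It remains to place all solutions in a subgroup of cardinality less than $\cc$. Write $G=(P*F(X))/\ncl{R}$ with $|X|+|R|<\cc$. Choose $Q\leq P$ with $|Q|<\cc$ such that $Q*F(X)$ contains $R$ and representatives of all $h_n$. Then $G=P*_QK$, where $K=(Q*F(X))/\ncl{R}$ has cardinality less than $\cc$ and contains every $h_n$. In the Bass--Serre tree of this amalgam, edge stabilizers consist of peripheral elements. So a nonperipheral element fixes at most one vertex, and its nontrivial powers, being nonperipheral, have the same fixed set. By Lemma \ref{descent} and the first paragraph, every solution of every $\E_\eta$ lies in $K$.
\end{proof}

For $\eta\in\{1,2\}^\omega$ let $Y^\eta$ be obtained from $G$ by adjoining generators $x_n$ and the relations $x_n=h_n^{11\eta_n}x_{n+1}^{p_n}$. It is the increasing union of the groups $Y_n=G*\langle x_n\rangle$.

\begin{lemma}\label{unique}
Suppose that neither $\E_\eta$ nor $\E_\zeta$ has a solution in $G$. Then $G\leq Y^\eta$ is tight. If $(y_n)$ is a solution of $\E_\zeta$ in $Y^\eta$, then $\zeta_n=\eta_n$ and $y_n=x_n$ for all large $n$.
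\end{lemma}

\begin{proof}
Suppose that a proper quotient of $Y^\eta$ is locally free over $G$. For large $n$ the image of $Y_n$ lies in a subgroup of rank $0$, by Lemma \ref{limits}. So the quotient is $G$, and $\E_\eta$ has a solution in $G$. Thus $Y^\eta$ is irreducible, and it is tight by Lemma \ref{irredtight}.

We need the standard fact that $G*\langle y\rangle=G*\langle x\rangle$ implies $y\in Gx^{\pm1}G$. Here is the argument. In the standard tree for $x$ let $m=d(v,yv)$. Every $gy$ with $g\in G$ is hyperbolic, as it survives when $G$ is killed. So $[v,y^{-1}v]$ and $[v,gyv]$ overlap in length less than $m/2$. For $g\neq1$, a segment starting at $v$ shares no edge with its image under $g$. Hence every reduced word in $G$ and $y$ which involves $y$ moves $v$ by at least $m$. Since $x$ is such a word, $m=1$.

By Lemma \ref{basis}, for all large $n$ we have $Y_n=G*\langle y_{j(n)}\rangle$, where $j(n)$ is the largest $j$ with $y_j\in Y_n$. So $y_{j(n)}\in Gx_n^{\pm1}G$. Computing the image of $y_{j(n)}$ in $Y_{n+1}/\ncl{G}\cong\mathbb{Z}$ in two ways gives
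\[
p_n=p_{j(n)}\cdots p_{j(n+1)-1}.
\]
Hence $j(n)=n$.

Write $y_n=\alpha_nx_n^{\epsilon_n}\beta_n$ with $\alpha_n,\beta_n\in G$ and $\epsilon_n=\pm1$. Put $g_n=h_n^{11\eta_n}$ and $g_n'=h_n^{11\zeta_n}$. In $Y_{n+1}$ we have
\[
\alpha_n(g_nx_{n+1}^{p_n})^{\epsilon_n}\beta_n=g_n'(\alpha_{n+1}x_{n+1}^{\epsilon_{n+1}}\beta_{n+1})^{p_n}.
\]
Comparing normal forms shows that, for large $n$, the sign $\epsilon_n=\epsilon$ is constant and $\beta_n=\alpha_n^{-1}$. If $\epsilon=1$, it also gives $\alpha_n=\alpha_{n+1}$ and $\alpha_ng_n=g_n'\alpha_n$. If $\epsilon=-1$, it gives $\alpha_n=g_n'\alpha_{n+1}$ and $\alpha_{n+1}=\alpha_ng_n$. In both cases $\alpha_ng_n^\epsilon\alpha_n^{-1}=g'_n$. By malnormality $\alpha_n\in C(h_n)$, so $g_n^\epsilon=g_n'$. Thus $\epsilon=1$ and $\eta_n=\zeta_n$. Finally $\alpha_n=\alpha_{n+1}\in C(h_n)\cap C(h_{n+1})=1$.
\end{proof}

\begin{lemma}\label{amalgam}
Let $M=Z*_EZ'$, where $G\leq E$, the group $E$ is malnormal in both $Z$ and $Z'$, and $G\leq Z$ and $G\leq Z'$ are tight. Then $G\leq M$ is tight, and every solution in $M$ of a power system over $G$ lies in $Z$ or in $Z'$.
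\end{lemma}

\begin{proof}
The group $M$ is torsion-free, and the malnormality of $E$ makes its action on the Bass--Serre tree thin. Two different vertices in one orbit are at distance at least two, so $Z$ and $Z'$ are malnormal in $M$. This gives (T1). Hyperbolic elements have cyclic centralizers, and elliptic elements are conjugate into $Z$ or $Z'$. With Observation \ref{malnormal} this gives (T2), and Lemma \ref{triples} gives (T3) in the same way. Each nontrivial element of $G$ fixes exactly the base edge. So Lemma \ref{descent} gives the last claim, and (T4) follows.
\end{proof}

\begin{lemma}\label{word}
Let $Z=Y^\eta*_GY^{\eta'}$, and let $(x_n)$ and $(x'_n)$ be the adjoined solutions. Put
\[
w=x_0h_0x_0^{-1}\,x_0'h_0(x_0')^{-1}.
\]
Then $E=\langle G,w\rangle$ is the free product $G*\langle w\rangle$, and $E$ is malnormal in $Z$.
\end{lemma}

\begin{proof}
It suffices to work in each subgroup $G*F(a,b)$, where $a=x_n$ and $b=x_n'$. Let $T$ be its standard tree. The element $x_0$ is a product of elements of $G$ and positive powers of $a$, and similarly for $x_0'$ and $b$. So the path from $v$ to $wv$ given by $w$ runs forward along $a$-edges to $q=x_0v$, backward along $a$-edges, forward along $b$-edges, and backward along $b$-edges. It does not backtrack, because $h_0$ fixes no edge.

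Map the standard tree of the abstract group $G*\langle w\rangle$ equivariantly to $T$, sending an edge to this path. At $v$ the edges used are the $G$-translates of one $a$-edge and of one $b$-edge, all different and all pointing away from $v$. So the map is locally injective, and hence is an embedding onto a subtree $T_E$. This proves the first claim. It also shows that the vertices of $T_E$ outside $Ev$ have degree two in $T_E$ and trivial stabilizer in $E$. Let $\Pi$ be the pair of edges of $T_E$ at $q$. By the description of the path, every pair of $a$-edges of $T_E$ pointing to a common vertex is an $E$-translate of $\Pi$.

Suppose that $1\neq u\in E\cap cEc^{-1}$. If $u$ is elliptic, its only fixed vertex lies in $Ev\cap cEv$, so $c\in E$. If $u$ is hyperbolic, its axis lies in $T_E\cap cT_E$ and contains an $E$-translate of $\Pi$. So $e\Pi=ce'\Pi$ for some $e,e'\in E$. The square of $e^{-1}ce'$ fixes an edge, so $e^{-1}ce'=1$ and again $c\in E$.
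\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
By Lemma \ref{few} there are $\cc$ sequences $\eta$ for which $\E_\eta$ has no solution in $G$. Choose four of them, $\eta^1,\dots,\eta^4$, any two of which differ in infinitely many places. Let $(x_n^i)$ be the adjoined solution in $Y^{\eta^i}$, and put
\[
Z=Y^{\eta^1}*_GY^{\eta^2},\qquad Z'=Y^{\eta^3}*_GY^{\eta^4}.
\]
These groups are tight over $G$ by Lemmas \ref{unique} and \ref{amalgam}. Let $w\in Z$ and $w'\in Z'$ be given by Lemma \ref{word}. There is a $G$-isomorphism $G*\langle w\rangle\to G*\langle w'\rangle$ sending $w$ to $tw'$. Let $M$ be the amalgam of $Z$ and $Z'$ along it. Then $M$ has a countable presentation over $G$, it is tight over $G$ by Lemma \ref{amalgam}, and
\[
t=w(w')^{-1}=\Theta(h_0;x_0^1,x_0^2,x_0^3,x_0^4).
\]
Let $(y_n)$ be a solution of $\E_{\eta^i}$ in $M$. Two applications of Lemma \ref{amalgam} place it in some $Y^{\eta^j}$. By Lemma \ref{unique} we have $j=i$ and $y_n=x^i_n$ for all large $n$. The equations then give $y_n=x_n^i$ for all $n$.
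\end{proof}
\end{section}

\begin{section}{Equations and slenderness}\label{last}

We now prove Theorem \ref{equations}. For $E\leq\HEG$ write $E^n=E\cap\HEG^n$. Call $E$ \emph{split} if it is generated by $F_n$ and $E^n$ for every $n$, so that $E=F_n*E^n$. The group $F$ is split, and so is the union of a chain of split subgroups.

\begin{lemma}\label{split}
If $E$ is split and $S\subseteq\HEG^n$ is finite, then $\langle E^n,S\rangle$ is free over $E^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{criterion} it suffices to show that $K\cap E$ is a free factor of $K$ for each finitely generated $K\leq\HEG$. Choose $m\geq1$ with $\rho_m$ injective on $K$. Then $K$ acts freely on the standard tree $T$ of $\HEG=\HEG^m*F_m$. The standard tree $T_E$ of $E=E^m*F_m$ is a subtree of $T$, and any element which takes an edge of $T_E$ to an edge of $T_E$ lies in $E$. So the map of connected graphs $(K\cap E)\backslash T_E\to K\backslash T$ is injective on edges. Such a map is an identification of vertices followed by an inclusion, so it embeds the fundamental group as a free factor.
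\end{proof}

\begin{proof}[Proof of Theorem \ref{equations}]
If $\phi:\HEG\to G$ kills no $\HEG^n$, then the groups $H_n=\phi(\HEG^n)$ are as required, by Lemma \ref{solve}.

Conversely, let the $H_n$ be given. Call a homomorphism $\phi:E\to G$ \emph{admissible} if $E$ is split and $\phi(E^n)\leq H_n$ for all $n$. Sending each $a_n$ to a nontrivial element of $H_n$ defines an admissible map on $F$. By Zorn's lemma it has a maximal admissible extension $\phi:E\to G$. It suffices to show that $E=\HEG$.

Let $w\in\HEG$ and put $S_0=\{w\}$. Using $\HEG^n=\langle a_n\rangle*\HEG^{n+1}$, choose finite sets $S_{n+1}\subseteq\HEG^{n+1}$ with $S_n\subseteq\langle a_n,S_{n+1}\rangle$. By Lemma \ref{split} we can write $\langle E^n,S_n\rangle=E^n*F(X_n)$. Each $x\in X_n$ is then equal to a word $W_x$ in $X_{n+1}$ and elements of $E^n$. The groups
\[
\langle E,X_n\rangle=F_n*E^n*F(X_n)=E*F(X_n)
\]
increase with $n$. Their union $E'$ contains $w$. It is split, and $(E')^n$ is generated by $E^n$ and the $X_m$ with $m\geq n$.

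Apply $\phi$ to the coefficients of the equations $x=W_x$. This gives a triangular system over $G$ whose coefficients of level $n$ lie in $H_n$. A solution taking each $X_n$ into $H_n$ defines compatible extensions of $\phi$ to the groups $E*F(X_n)$, and hence an admissible extension to $E'$. By maximality $w\in E$.
\end{proof}

The amalgamations of Section \ref{twistsection} make no attempt to preserve local freeness. In view of \cite[Theorem 4.8]{Co1}, a short list of obstructions may still exist within that class.

\begin{question}
Is a locally free group n-slender whenever it contains no copy of $\mathbb{Q}$ or of $\HEG$?
\end{question}

The minimal obstructions do not themselves form a list, since $\mathbb{Z}_p$ contains none. This leaves the following.

\begin{question}
Is there a list of obstructions to n-slenderness in which no member embeds in another?
\end{question}
\end{section}

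\begin{thebibliography}{CoCo}

\bibitem[BS]{BS} G. Baumslag, A. Steinberg, \emph{Residual nilpotence and relations in free groups}, Bull. Amer. Math. Soc. 70 (1964), 283--284.

\bibitem[B]{B} G. Bergman, \emph{Supports of derivations, free factorizations, and ranks of fixed subgroups in free groups}, Trans. Amer. Math. Soc. 351 (1999), 1531--1550.

\bibitem[CoCo]{CoCo} G. Conner, S. Corson, \emph{A note on automatic continuity}, Proc. Amer. Math. Soc. 147 (2019), 1255--1268; arXiv:1710.04787.

\bibitem[CCK]{CCK} G. Conner, S. Corson, C. Kent, \emph{Homomorphisms from topological groups to inverse limits}, arXiv:2607.01411.

\bibitem[Co1]{Co1} S. Corson, \emph{The number of homomorphisms from the Hawaiian earring group}, J. Algebra 523 (2019), 34--52. Numbering follows arXiv:1801.09505.

\bibitem[Co2]{Co2} S. Corson, \emph{Automatic continuity of $\aleph_1$-free groups}, Israel J. Math. 237 (2020), 267--285; arXiv:1808.00272.

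\bibitem[CK]{CK} S. Corson, I. Kazachkov, \emph{On preservation of automatic continuity}, Monatsh. Math. 191 (2020), 37--52.

\bibitem[CV]{CV} S. Corson, O. Varghese, \emph{A Nunke type classification in the locally compact setting}, J. Algebra 563 (2020), 49--52; arXiv:1912.11867.

\bibitem[CM]{CM} M. Culler, J. Morgan, \emph{Group actions on $\mathbb{R}$-trees}, Proc. London Math. Soc. 55 (1987), 571--604.

\bibitem[D]{D} R. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. 28 (1961), 587--594.

\bibitem[E]{E} K. Eda, \emph{Free $\sigma$-products and noncommutatively slender groups}, J. Algebra 148 (1992), 243--263.

\bibitem[HH]{HH} W. Herfort, W. Hojka, \emph{Cotorsion and wild homology}, Israel J. Math. 221 (2017), 275--290.

\bibitem[Hi]{Hi} G. Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. 27 (1952), 73--81.

\bibitem[Lo]{Lo} M. Lothaire, Combinatorics on Words, Addison-Wesley, Reading, 1983.

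\bibitem[LW]{LW} L. Louder, H. Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. 171 (2022), 547--594.

\bibitem[LS]{LS} R. Lyndon, M.-P. Sch\"utzenberger, \emph{The equation $a^M=b^Nc^P$ in a free group}, Michigan Math. J. 9 (1962), 289--298.

\bibitem[Mo]{Mo} M. S. Montgomery, \emph{Left and right inverses in group algebras}, Bull. Amer. Math. Soc. 75 (1969), 539--540.

\bibitem[MM]{MM} J. Morgan, I. Morrison, \emph{A van Kampen theorem for weak joins}, Proc. London Math. Soc. 53 (1986), 562--576.

\bibitem[Nu]{Nu} R. Nunke, \emph{Slender groups}, Bull. Amer. Math. Soc. 67 (1961), 274--275.

\bibitem[Se]{Se} J.-P. Serre, Trees, Springer, Berlin, 1980.

\bibitem[Sh]{Sh} S. Shelah, \emph{On a problem of Kurosh, J\'onsson groups, and applications}, Word Problems II, North-Holland, Amsterdam, 1980, 373--394.

\bibitem[Sm]{Sm} B. de Smit, \emph{The fundamental group of the Hawaiian earring is not free}, Int. J. Algebra Comput. 2 (1992), 33--37.

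\bibitem[T]{T} T. Tlas, \emph{Big free groups are almost free}, Int. J. Algebra Comput. 25 (2015); arXiv:1312.4750.

\end{thebibliography}
\end{document}
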